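# The equivariant cobordism ring of E₈/T, and of every flag manifold, over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakagawa gave generators and relations for $H^*(E_8/T;\mathbb Z)$. We give generators and relations for the torus-equivariant complex cobordism ring of every flag manifold $G/P$, with no prime inverted. The relations are entries of a single matrix built from the Lie algebra and the formal group law. By base change the result holds in every complex oriented cohomology theory. For $E_8/T$ we extract a minimal presentation, with 15 generators and 15 relations. No machine computation is used.

## 1. Introduction

### Known results

*Ordinary cohomology.* Nakagawa [N] presented $H^*(E_8/T;\mathbb Z)$, completing the programme of Borel and Toda. Duan and Zhao [DZ] gave minimal presentations of all the rings $H^*(G/T;\mathbb Z)$ by Schubert classes. Sato [Sa] presented the equivariant integral cohomology of $F_4/T$ and $E_6/T$.

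The strongest uniform result I know is Chow's proof [C] of Peterson's presentation of the equivariant quantum cohomology of $G/P$. It holds over $\mathbb Z$ in types $A,D,E$, over $\mathbb Z[1/2]$ in types $B,C,F$, and over $\mathbb Z[1/3]$ in type $G$. In particular it presents $H_T^*(E_8/T;\mathbb Z)$ with 120 generators.

*Cobordism.* Calmès–Petrov–Zainoulline [CPZ] and, equivariantly, Kiritchenko–Krishna [KK] proved Borel presentations of the cobordism of $G/B$ **after inverting the torsion index**. For $E_8$ this inverts $2$, $3$ and $5$, which are exactly the primes at which Nakagawa's theorem goes beyond Borel's.

Integrally, the equivariant ring is known as a subring of a product indexed by the Weyl group [HHH, CZZ]. There are also algorithms for multiplication in a basis indexed by that group [CPZ]. For $E_8$ the index set has 696,729,600 elements. Gandhi [Ga] recently used such algorithms to study the oriented cohomology of the groups themselves, with minimal presentations in types $A_1,A_2,B_2$.

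### What is new

Theorem A presents $MU_T^*(G/P)$ as a complete intersection, for all $G$ and $P$, with nothing inverted. Theorem B reduces this to a minimal presentation for $E_8/T$. Setting the equivariant parameters and the generators of the Lazard ring to zero gives a presentation of Nakagawa's ring.

This extension is not a formal consequence of the cohomological result. Indeed, $MU^*(E_8/T)$ is not isomorphic to $H^*(E_8/T)\otimes MU^*$ as an $MU^*$-algebra. The ring $K^0(E_8/T)\otimes\mathbb F_2$ is generated by eight line bundles [St], whereas $H^*(E_8/T;\mathbb F_2)$ needs twelve generators.

In ordinary cohomology of simply laced type, Theorem A is a form of the classical limit of Chow's theorem, and I claim only a new proof of that case. The relations below are given by matrix formulas and triangular recursions. I do not expand them into monomials.

### Ideas from elsewhere

Describing cohomology by the zero scheme of a regular vector field is due, over $\mathbb C$, to Akyildiz–Carrell [AC], Brion–Carrell [BC] and Hausel–Rychlewicz [HR]. See [R] for fixed-point schemes in complexified K-theory. Section 3 in effect constructs a homomorphism from the Cartier dual of a formal group to a Borel subgroup. I know this way of attaching Lie theory to a formal group from Devalapurkar's work (see [D]). The determinant argument in §6 comes from the duality theory of complete intersections of Tate and Scheja–Storch.

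## 2. Statements

### The group

Let $G$ be a semisimple Chevalley group scheme over $\mathbb Z$ of adjoint type. Fix a split maximal torus $T$ and a Borel subgroup $B=TU$. Let $U^-$ be opposite to $U$, and let $\mathfrak n=\operatorname{Lie}U$. Write $W$ for the Weyl group, $\alpha_1,\dots,\alpha_\ell$ for the simple roots, $\Lambda$ for the root lattice and $\operatorname{ht}$ for the height. Then
$$\mathfrak g=\mathfrak t\oplus\bigoplus_\alpha\mathbb Ze_\alpha,\qquad \mathfrak t=\operatorname{Hom}(\Lambda,\mathbb Z),\qquad [e_\alpha,e_{-\alpha}]=\alpha^\vee .$$

Put $e_i=e_{\alpha_i}$ and $e=\sum e_i$. The root subgroups $u_\alpha$ satisfy $\operatorname{Ad}u_\alpha(s)=\exp(s\operatorname{ad}e_\alpha)$. Write $\langle y\rangle_\gamma$ for the coefficient of $e_\gamma$ in $y\in\mathfrak g$.

Every root is $W$-conjugate to a simple root, so it belongs to a basis of $\Lambda$. For each $\alpha>0$ we can therefore fix $\eta_\alpha\in\mathfrak t$ with $\alpha(\eta_\alpha)=1$.

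Let $P\supset B$ be a parabolic subgroup with Levi subgroup $L\supset T$, Weyl group $W_P$ and Lie algebra $\mathfrak p$. Let $\Psi$ be the set of positive roots that are not roots of $L$. Put $X=G(\mathbb C)/P(\mathbb C)$. The unipotent radical $U_P^-$ of the opposite parabolic has coordinates
$$u(z)=\prod_{\alpha\in\Psi}u_{-\alpha}(z_\alpha),\qquad \deg z_\alpha=\operatorname{ht}\alpha,$$
the product being taken in any fixed order.

### The cohomology theory

Let $E$ be $MU$, connective K-theory $ku$, or $H\mathbb Z$. **All cohomological degrees are halved.** The ring $R=E^*(\mathrm{pt})$ is a domain concentrated in degrees $\le0$, with $R^0=\mathbb Z$. Let $F$ be its formal group law, with logarithm $\log_F$ and exponential $\exp_F$ over $R\otimes\mathbb Q$.

All power series rings are graded: their elements are finite sums of homogeneous series. For $R=\mathbb Z$ they are polynomial rings. Equivariant cohomology means cohomology of the Borel construction. Put
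$$S=E^*(BT)=R[[t_1,\dots,t_\ell]],\qquad S_{\mathbb Q}=(R\otimes\mathbb Q)[[t_1,\dots,t_\ell]].$$
Here $x_\lambda\in S$ denotes the Euler class of $\lambda\in\Lambda$, and $t_i=x_{\alpha_i}$. Define $h\in\mathfrak t\otimes S_{\mathbb Q}$ by $\lambda(h)=\log_Fx_\lambda$.

### The matrix

**Definition.** Let $\xi=h+\sum_{\alpha>0}c_\alpha e_\alpha$, where $c_\alpha\in S_{\mathbb Q}$ has degree $1-\operatorname{ht}\alpha$ and each $c_{\alpha_i}$ has constant term $1$. We call $\xi$ *admissible* if the matrix
$$M=\exp_F(\operatorname{ad}\xi)$$
has entries in $S$.

The series converges because $\operatorname{ad}\xi$ is triangular with diagonal entries in the ideal $(t)$. Two cases have closed forms.

* For $H\mathbb Z$, take $M=\operatorname{ad}(h+e)$.
* For $ku$, with $F=x+y+vxy$, take $M=(\operatorname{Ad}g-1)/v$. Here $g=u_{\alpha_1}(v)\cdots u_{\alpha_\ell}(v)\,\theta$, and $\theta\in T(S)$ is defined by $\lambda(\theta)=1+vx_\lambda$. This corresponds to $\xi=v^{-1}\log g$.

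The following recursion works in general, and in particular for $MU$.

**Proposition 1.** *Define*
$$c_{\alpha_i}=\frac{\log_Ft_i}{t_i},\qquad
c_\alpha=\frac{\log_Fx_\alpha}{x_\alpha}\,\big\langle\exp_F(\operatorname{ad}\xi_{<k})\,\eta_\alpha\big\rangle_\alpha\quad(\operatorname{ht}\alpha=k\ge2),\tag{1}$$
*where $\xi_{<k}=h+\sum_{0<\operatorname{ht}\beta<k}c_\beta e_\beta$. The resulting $\xi$ is admissible.*

For admissible $\xi$ put
$$M(z)=\operatorname{Ad}u(z)^{-1}\cdot M\cdot\operatorname{Ad}u(z),\qquad
r_\alpha=\langle M(z)\,\eta_\alpha\rangle_{-\alpha}\quad(\alpha\in\Psi).\tag{2}$$
Then $r_\alpha\in S[z]$ is homogeneous of degree $\operatorname{ht}\alpha+1$.

**Theorem A.** *For every admissible $\xi$ there is an isomorphism of graded $S$-algebras*
$$S[[z_\alpha:\alpha\in\Psi]]\big/(r_\alpha:\alpha\in\Psi)\;\cong\;E_T^*(X).$$
*The presentation for $MU$ remains valid after changing coefficients to any complex oriented cohomology theory. It also remains valid after replacing $T$ by any torus mapping to $T$, including the trivial torus.*

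### The case of E₈

Let $G$ be of type $E_8$ and $P=B$, so that $X$ is the flag manifold $E_8/T$. We write the root $\sum a_i\alpha_i$ as $a_1a_2\dots a_8$, in Bourbaki's numbering, and fix the signs of the root vectors as in §7. Put $z_i=z_{\alpha_i}$. The following table selects seven more variables $\gamma_k$ and fifteen relations $\rho_k$.

| $k$ | $\gamma_k=z_\beta$ for $\beta=$ | $\rho_k$ comes from $r_\alpha$ for $\alpha=$ | linear term of $\rho_k$ |
|---|---|---|---|
| 2 | | 00000001 | 0 |
| 3 | 01110000 | 00011000 | $-2\gamma_3$ |
| 4 | 11110000 | 00111000 | $-3\gamma_4$ |
| 5 | 01121000 | 00011110 | $2\gamma_5$ |
| 6 | 11121000 | 00111110 | $5\gamma_6$ |
| 8 | | 01111111 | 0 |
| 9 | 11222100 | 11121110 | $-2\gamma_9$ |
| 10 | 11232100 | 11122110 | $-3\gamma_{10}$ |
| 12 | | 11232110 | 0 |
| 14 | | 11232211 | 0 |
| 15 | 12243210 | 11232221 | $2\gamma_{15}$ |
| 18 | | 12233321 | 0 |
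| 20 | | 12244321 | 0 |
| 24 | | 22454321 | 0 |
| 30 | | 23465432 | 0 |

**Theorem B.** *The 105 unselected equations $r_\alpha=0$ determine the 105 unselected variables uniquely as homogeneous series over $S$ in the selected ones. Let $\rho_k$ be the result of substituting these series into the selected relation of degree $k$. Then*
$$E_T^*(E_8/T)\cong
\frac{S[[z_1,\dots,z_8,\gamma_3,\gamma_4,\gamma_5,\gamma_6,\gamma_9,\gamma_{10},\gamma_{15}]]}
{(\rho_2,\rho_3,\rho_4,\rho_5,\rho_6,\rho_8,\rho_9,\rho_{10},\rho_{12},\rho_{14},\rho_{15},\rho_{18},\rho_{20},\rho_{24},\rho_{30})}.$$
*The linear terms of the $\rho_k$, modulo $R^{<0}$, are as in the table. No homogeneous presentation with generators of positive degree has fewer generators or fewer relations.*

The degrees and the primes in the table are those of [N], after eliminating its linear relation. The classes $\gamma_k$ need not equal Nakagawa's classes of the same name.

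## 3. Integrality: proof of Proposition 1

Let $\operatorname{ht}\alpha=k$. Since $[h,\eta_\alpha]=0$ and $[e_\alpha,\eta_\alpha]=-e_\alpha$, for $n\ge1$ we have
$$\langle(\operatorname{ad}\xi)^n\eta_\alpha\rangle_\alpha=-c_\alpha\,\alpha(h)^{n-1}+\langle(\operatorname{ad}\xi_{<k})^n\eta_\alpha\rangle_\alpha .$$
Hence
$$\langle M\eta_\alpha\rangle_\alpha=-c_\alpha\frac{\exp_F\alpha(h)}{\alpha(h)}+\langle\exp_F(\operatorname{ad}\xi_{<k})\eta_\alpha\rangle_\alpha.\tag{3}$$
So (1) says exactly that
$$\langle M\eta_\alpha\rangle_\alpha=-1\ \text{ for simple }\alpha,\qquad \langle M\eta_\alpha\rangle_\alpha=0\ \text{ for all other }\alpha>0.\tag{4}$$
The conditions on degrees and constant terms are clear. We show that (4) forces every entry of $M$ to be integral.

It suffices to work modulo $(t)^m$ for each $m$. Put $S_m=S/(t)^m$, which is torsion-free. Over $S_m\otimes\mathbb Q$ the matrix $\operatorname{ad}\xi$ is nilpotent.

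Define polynomials $q_n(\tau)$ by
$$q(x):=\exp(\tau\log_Fx)=\sum_{n\ge0}q_n(\tau)\,x^n .$$
The leading term of $q_n$ is $\tau^n/n!$, so the $q_n$ form a basis of $(S_m\otimes\mathbb Q)[\tau]$. The identity $q(x)q(y)=q(F(x,y))$ shows that
$$\mathcal Q=\bigoplus_nS_m\,q_n$$
is a subring.

Consider the point $b_\tau=\exp(\tau\xi)$ of $B$ over $(S_m\otimes\mathbb Q)[\tau]$. Since $\operatorname{ad}\xi=\log_FM$,
$$\operatorname{Ad}b_\tau=\sum_nq_n(\tau)\,M^n.\tag{5}$$
For $\lambda\in\Lambda$ we have $\lambda(b_\tau)=q(x_\lambda)\in\mathcal Q$.

Write a general point of $B$ as $b=\big(\prod_{\beta>0}u_\beta(s_\beta)\big)\theta$ with $\theta\in T$, and put $f_\alpha(b)=\langle\operatorname{Ad}(b)\eta_\alpha\rangle_\alpha$. Then $f_\alpha$ equals $-s_\alpha$ plus an integer polynomial in the $s_\beta$ of smaller height. These triangular equations can be inverted over $\mathbb Z$.

Say that a matrix entry has *level* $k$ if it raises the height by $k$, where $\mathfrak t$ has height $0$. It follows that:

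> (∗) Each entry of level $k$ of $\operatorname{Ad}b$ is an integer polynomial in the characters $\lambda(b)$ and in the $f_\alpha(b)$ with $\operatorname{ht}\alpha\le k$.

We now prove, by induction on $k$, that the entries of $M$ of level $k$ lie in $S_m$. The part of level $0$ is diagonal: it is $x_\gamma$ on $e_\gamma$ and $0$ on $\mathfrak t$.

Assume the claim for all levels below $k$, and let $n\geq 1$. If $\operatorname{ht}\alpha<k$, then $\langle M^n\eta_\alpha\rangle_\alpha\in S_m$ by the inductive hypothesis. If $\operatorname{ht}\alpha=k$, then $\langle M^n\eta_\alpha\rangle_\alpha$ equals $x_\alpha^{n-1}\langle M\eta_\alpha\rangle_\alpha$ plus an integer polynomial in entries of level below $k$. By (4), this also lies in $S_m$.

By (5), therefore, $f_\alpha(b_\tau)\in\mathcal Q$ whenever $\operatorname{ht}\alpha\le k$. By (∗), all entries of level $k$ of $\operatorname{Ad}b_\tau$ lie in $\mathcal Q$. Their coefficients of $q_1$ are the entries of level $k$ of $M$. ∎

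## 4. The solutions of the relations

From now on $\xi$ is any admissible element.

### Topological input

Each root $\gamma$ belongs to a basis of $\Lambda$, so $x_\gamma$ can be taken as one of the power series variables of $S$. Thus $S/(x_\gamma)$ is a domain, and it embeds in the domain $S_{\mathbb Q}/(x_\gamma)$. Comparing linear terms shows that the $x_\gamma$ with $\gamma>0$ are pairwise non-associate prime elements.

Put $H=E_T^*(X)$, $\nu=|W/W_P|$ and $\operatorname{eu}(w)=\prod_{\alpha\in\Psi}x_{-w\alpha}$. We use two standard facts [HHH, CZZ].

**(T1)** $H$ is a free $S$-module of rank $\nu$. Restriction to the fixed points identifies it with
$$\{f:W/W_P\to S\ \mid\ f(s_\gamma w)\equiv f(w)\bmod x_\gamma\ \text{ for all }\gamma,w\}.$$

**(T2)** For $f\in H$, the sum $\int f=\sum_wf(w)/\operatorname{eu}(w)$ lies in $S$.

Fact (T2) is the localization formula for the push-forward to a point.

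We recall why (T1) holds integrally. The congruences are necessary, because $w$ and $s_\gamma w$ either coincide or lie on a projective line fixed pointwise by $\ker\gamma$. The Thom classes of the Bruhat cells give a basis $\zeta_w$ of $H$, triangular with respect to length. Its diagonal values are $\zeta_w(w)=\prod x_\gamma$, the product over those $\gamma>0$ for which the coset $s_\gamma wW_P$ is shorter than $wW_P$. Suppose $f$ satisfies the congruences and vanishes on all cosets shorter than $w$. Then $f(w)$ is divisible by each of these primes, hence by $\zeta_w(w)$. Subtracting multiples of the $\zeta_w$ in order of length proves (T1).

### Construction of the solutions

**Lemma 2.** *Let $K$ be a field of characteristic $0$. Let $\zeta\in\mathfrak g_K$ be regular, meaning that its centralizer has dimension $\ell$. Let $h'\in\mathfrak t_K$. If $g,g'\in G(K)$ and both $\operatorname{Ad}(g)^{-1}\zeta$ and $\operatorname{Ad}(g')^{-1}\zeta$ lie in $h'+\mathfrak n_K$, then $gB=g'B$.*

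*Proof.* We may assume that $K$ is algebraically closed. After multiplying $g$ and $g'$ on the right by elements of $U$, the two conjugates have Jordan decompositions $h'+n$ and $h'+n'$ with $n,n'\in\mathfrak n_K$. Then $g^{-1}g'$ lies in the connected reductive group $Z=Z_G(h')$ and carries $n'$ to $n$.

Both $n$ and $n'$ are regular nilpotent in $\operatorname{Lie}Z$. So each lies in a unique Borel subalgebra of $\operatorname{Lie}Z$, namely $\operatorname{Lie}(B\cap Z)$. Hence $g^{-1}g'$ normalizes this subalgebra, and so lies in $B\cap Z$. ∎

Put $h_w=w^{-1}h$, so that $\lambda(h_w)=\log_Fx_{w\lambda}$.

**Lemma 3.** *For each $w\in W$ there is a unique $g_w\in U^-(S)$ such that*
$$\xi_w:=\operatorname{Ad}(g_w)^{-1}\xi\in h_w+\mathfrak n\otimes S_{\mathbb Q}.$$
*Its coordinate at $-\alpha$ is homogeneous of degree $\operatorname{ht}\alpha$. Moreover $g_{s_\gamma w}\equiv g_w \pmod{x_\gamma}$ for every root $\gamma$.*

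*Proof.* Take $g_1=1$. Suppose that $g_w$ has been constructed, with the stated homogeneity. Then $g_w\equiv1 \pmod{(t)}$, and the matrix
$$M_w=\exp_F(\operatorname{ad}\xi_w)=\operatorname{Ad}(g_w)^{-1}M\operatorname{Ad}(g_w)$$
has entries in $S$.

Fix $i$, and put $a=\alpha_i(h_w)$ and $c=\langle\xi_w\rangle_{\alpha_i}$. As in (3),
$$k:=\langle M_w\eta_{\alpha_i}\rangle_{\alpha_i}=-c\,x_{w\alpha_i}/a .$$
This element lies in $S$, has degree $0$ and has constant term $-1$. So it is a unit of $S$, and
$$s:=-a/c=x_{w\alpha_i}/k\tag{6}$$
lies in $S$ and has degree $1$.

A computation in the rank one Levi subalgebra gives
$$\operatorname{Ad}u_{-\alpha_i}(s)^{-1}(h_w+ce_i)=h_w+sc\,\alpha_i^\vee+ce_i-s(a+sc)\,e_{-\alpha_i}=h_{ws_i}+ce_i .$$
The span of the other positive root vectors is stable under $u_{-\alpha_i}(s)$. So we may take
$$g_{ws_i}=g_w\,u_{-\alpha_i}(s).\tag{7}$$
This proves existence and homogeneity.

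Each of the domains $S_{\mathbb Q}$ and $S_{\mathbb Q}/(x_\gamma)$ maps to $\mathbb Q$, by sending $t$ and $R^{<0}$ to zero. This map takes $\xi$ to the regular element $e$. The rank of a matrix cannot increase under specialization, so $\xi$ is regular over both fraction fields.

Since $U^-\cap B=1$, Lemma 2 over the first field gives uniqueness. Over the second field we have $h_{s_\gamma w}=h_w$, so Lemma 2 gives the congruence. ∎

Factor $g_w=p_wl_w$ with $p_w\in U_P^-(S)$ and $l_w\in(U^-\cap L)(S)$. We identify $p_w$ with its vector of coordinates $z_\alpha(p_w)$. By (7), $p_w$ depends only on $wW_P$.

Distinct cosets give distinct points. Indeed, if $p_v=p_w$, then $\xi_v$ and $\xi_w$ are $L$-conjugate. Projecting to $\operatorname{Lie}L$ and taking semisimple parts shows that $h_v$ and $h_w$ are $W_P$-conjugate. The stabilizer of $h$ in $W$ is trivial, so $vW_P=wW_P$.

The element
$$\xi'_w:=\operatorname{Ad}(p_w)^{-1}\xi=\operatorname{Ad}(l_w)\,\xi_w$$
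lies in $\mathfrak p\otimes S_{\mathbb Q}$. So $M(p_w)=\exp_F(\operatorname{ad}\xi'_w)$ preserves $\mathfrak p$, and $r_\alpha(p_w)=0$ for all $\alpha\in\Psi$.

The coordinates of $p_w$ lie in $(t)$, so power series can be evaluated at $p_w$. Lemma 3 and (T1) now give a homomorphism of graded $S$-algebras
$$\varphi:A:=S[[z]]/(r_\alpha:\alpha\in\Psi)\longrightarrow H,\qquad \varphi(f)(w)=f(p_w).$$

## 5. Two lemmas on the relations

If $R^{<0}$ is set to zero, then $F$ becomes additive and $\xi$ becomes $h+e$. Since $[e_{-\alpha},\eta_\alpha]=e_{-\alpha}$, the relation $r_\alpha$ becomes
$$\langle\operatorname{Ad}u(z)^{-1}(h+e)\rangle_{-\alpha}.\tag{8}$$
Let $\bar r_\alpha\in\mathbb Z[z]$ be the result of also setting $t=0$.

**Lemma 4.** *The $S$-module $A$ is generated by $\nu$ homogeneous polynomials $m_1,\dots,m_\nu\in\mathbb Z[z]$.*

*Proof.* Let $K$ be an algebraically closed field of any characteristic. Suppose that $u\in U_P^-(K)$ is a common zero of the $\bar r_\alpha$, that is, $\operatorname{Ad}(u)^{-1}e\in\mathfrak p_K$. By the Bruhat decomposition, $u\in u'\dot wP$ for some $u'\in U(K)$ and $w\in W$.

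The element $\operatorname{Ad}(u')^{-1}e$ lies in $\operatorname{Ad}(\dot w)\mathfrak p_K$ and has coefficient $1$ at every $e_i$. So every $w^{-1}\alpha_i$ is a root of $P$. The roots of $P$ are cut out by a linear inequality, so $w^{-1}\alpha$ is a root of $P$ for every $\alpha>0$. Hence $B\subset\dot wP\dot w^{-1}$, which forces $w\in W_P$. Therefore $u\in P\cap U_P^-=1$.

Thus the $|\Psi|$ homogeneous polynomials $\bar r_\alpha$ in $|\Psi|$ variables vanish only at the origin. They form a regular sequence, and
$$\dim_KK[z]/(\bar r)=\prod_{\alpha\in\Psi}\frac{\operatorname{ht}\alpha+1}{\operatorname{ht}\alpha}=\nu .$$
The last equality is the Kostant–Macdonald formula $|W|=\prod_{\alpha>0}(\operatorname{ht}\alpha+1)/\operatorname{ht}\alpha$ (see [M]), applied to $G$ and to $L$.

The graded pieces of $\mathbb Z[z]/(\bar r)$ are finitely generated, and the total dimension is $\nu$ in every characteristic. So this ring is free abelian of rank $\nu$. Let $m_1,\dots,m_\nu$ be a homogeneous basis.

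Give a term $a\,t^Iz^J$ with $a\in R^{-k}$ the *weight* $k+|I|$. The difference $r_\alpha-\bar r_\alpha$ has only terms of positive weight. So every monomial $z^J$ can be written homogeneously as
$$z^J=\sum_jn_jm_j+\sum_\alpha f_\alpha r_\alpha+(\text{terms of positive weight}),$$
with $n_j\in\mathbb Z$ and $f_\alpha\in\mathbb Z[z]$.

Given a series of degree $d$, apply this to its terms of weight $0$, then to the remaining terms of weight $1$, and so on. Each step involves finitely many monomials. For a term of total degree $d$, the monomial $t^Iz^J$ has degree $d+k$, and the weight is at most $d+2k$. So the degrees of the monomials tend to infinity with the weight, and the process converges. It gives $S[[z]]=\sum_jSm_j+(r)$. ∎

**Lemma 5.** *Let $J_w=\det(\partial r_\alpha/\partial z_\beta)(p_w)$. Then $J_w=\kappa_w\operatorname{eu}(w)$, where $\kappa_w$ is a unit of $S$. If $P=B$, then $\kappa_w=1$.*

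*Proof.* On $U_P^-$, the frame $\partial/\partial z_\beta$ and the left-invariant frame $e_{-\beta}$ differ by a unitriangular matrix. So we may compute $J_w$ using the deformations $p_w(1+\varepsilon y)$, where $y\in\operatorname{Lie}U_P^-$ and $\varepsilon^2=0$. Such a deformation replaces $\xi'_w$ by $\xi'_w+\varepsilon[\xi'_w,y]$. Since $\xi'_w$ is $L$-conjugate to $\xi_w$,
$$\det(\operatorname{ad}\xi'_w\mid\mathfrak g/\mathfrak p)=\prod_{\alpha\in\Psi}\log_Fx_{-w\alpha}.\tag{9}$$

Fix $\alpha\in\Psi$ and work over the domain $S_{\mathbb Q}/(x_{-w\alpha})$. There (9) vanishes, so there is $y\ne0$ in $\operatorname{Lie}U_P^-$ with $[\xi'_w,y]\in\mathfrak p$. The matrix $\exp_F\operatorname{ad}(\xi'_w+\varepsilon[\xi'_w,y])$ then preserves $\mathfrak p$. So all the relations vanish at $p_w(1+\varepsilon y)$, and $J_w=0$ in this domain.

Hence $x_{-w\alpha}$ divides $J_w$ in $S$. These primes are pairwise non-associate, so $J_w=\kappa_w\operatorname{eu}(w)$ with $\kappa_w\in S$. Both $J_w$ and $\operatorname{eu}(w)$ have degree $|\Psi|$, so $\kappa_w$ has degree $0$.

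Now set $R^{<0}$ to zero. By (8), the differential of the relations becomes $y\mapsto[\xi'_w,y]\bmod\mathfrak p$. By (9), $J_w$ and $\operatorname{eu}(w)$ have the same nonzero image in $\mathbb Z[t]$. So $\kappa_w$ has constant term $1$ and is a unit.

Finally let $P=B$. The derivative of $r_\alpha$ in the direction $e_{-\beta}$ is the coefficient of $e_{-\alpha}$ in
$$[M_w,\operatorname{ad}e_{-\beta}]\,\eta_\alpha=\beta(\eta_\alpha)\,M_we_{-\beta}-[e_{-\beta},M_w\eta_\alpha].$$
Since $M_w\eta_\alpha\in\mathfrak n\otimes S$, this vector is $\beta(\eta_\alpha)x_{-w\beta}\,e_{-\beta}$ plus terms of greater height. So the Jacobian matrix is triangular with diagonal entries $x_{-w\alpha}$. ∎

## 6. Proof of Theorem A

**Surjectivity.** Choose homogeneous $a_{\alpha\beta}\in S[z,z']$ with
$$r_\alpha(z)-r_\alpha(z')=\sum_\beta a_{\alpha\beta}(z,z')\,(z_\beta-z'_\beta).$$
Write their determinant as a finite sum
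$$\Delta(z,z')=\det(a_{\alpha\beta})=\sum_jb_j(z)\,b'_j(z').$$

If $vW_P\ne wW_P$, the matrix $(a_{\alpha\beta}(p_v,p_w))$ kills the nonzero vector $p_v-p_w$. If the cosets are equal, it is the Jacobian matrix. By Lemma 5,
$$\Delta(p_v,p_w)=\delta_{vw}\,\kappa_w\operatorname{eu}(w).\tag{10}$$

Let $f\in H$. By (T2), the element
$$f^\sharp=\sum_j\Big(\int f\,\varphi(b_j)\Big)\,b'_j$$
lies in $S[z]$. By (10),
$$\varphi(f^\sharp)(w)=\sum_v\frac{f(v)\,\Delta(p_v,p_w)}{\operatorname{eu}(v)}=\kappa_wf(w).$$
Thus pointwise multiplication by $\kappa=(\kappa_w)$ maps $H$ into $\operatorname{im}\varphi\subset H$. As an endomorphism of the free $S$-module $H$, it has determinant $\prod_w\kappa_w$, which is a unit. So it is bijective, and $\operatorname{im}\varphi=H$.

**Injectivity.** By Lemma 4 there are surjections $S^\nu\to A\to H\cong S^\nu$. A surjective endomorphism of $S^\nu$ is bijective. So $\varphi$ is an isomorphism, and the $m_j$ form a basis of $A$.

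**Base change.** Take $E=MU$. Let $E'$ be a complex oriented theory, let $T'\to T$ be a homomorphism of tori, and put $S'=E'^*(BT')$. Since $X$ has only even cells, the Leray–Hirsch theorem gives $E'^*_{T'}(X)=S'\otimes_SH$. This module is free on the images of the $m_j$.

In $S[[z]]$, write each monomial homogeneously as $z^J=\sum_js_{J,j}m_j+\sum_\alpha f_{J,\alpha}r_\alpha$. An element of $R[[t,z]]$ of degree $d$ involves only monomials of degree at least $d$. So $s_{J,j}$ and $f_{J,\alpha}$ tend to zero adically as $\deg z^J\to\infty$.

These identities can therefore be summed with coefficients in $S'$. It follows that $\varphi$ extends by continuity to $S'[[z]]/(r)\to S'\otimes_SH$, and that the $m_j$ generate the source. They map to a basis of the target, so the map is an isomorphism. ∎

The presentation also gives the standard structures on the ring.

**Corollary 6.** *Let $P=B$. Put $d_i=\langle M(z)e_i\rangle_{\alpha_i}$ and $k_i=\langle M(z)\eta_{\alpha_i}\rangle_{\alpha_i}$.*

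1. *The equivariant first Chern class of $G\times_B\mathbb C_{\alpha_i}$ is $d_i$.*
2. *The element $k_i$ is a unit. The right action of $s_i\in W$ is the substitution $u(z)\mapsto u(z)\,u_{-\alpha_i}(d_i/k_i)$.*
3. *The class of the fixed point $w$ is $\Delta(z,p_w)$.*
4. *For $E=MU$, the algebraic cobordism ring of the adjoint group $G_{\mathbb C}$ is*
$$\Omega^*(G)=R[[z]]\big/\big(r_\alpha|_{t=0},\ d_i|_{t=0}\ :\ \alpha>0,\ 1\le i\le\ell\big).$$

*Proof.* The first three statements can be checked at the fixed points. For the first, $d_i(p_w)=x_{w\alpha_i}$. For the second, $k_i$ has degree $0$ and constant term $-1$, and the formula is (6) and (7). The third is (10) with $\kappa_w=1$.

For the fourth, $\Omega^*(G/B)\cong MU^*(G/B)$ because $G/B$ is cellular [KK, §3]. By [GZ, 5.1], $\Omega^*(G)$ is the quotient of $\Omega^*(G/B)$ by the first Chern classes of the characters of $T$. ∎

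**Example.** In type $A_1$, put $x=x_\alpha$ and $\bar x=x_{-\alpha}$. Formulas (1) and (2) give
$$r=z\,(z+x)\Big(\frac{\bar x}{x}+z\,\frac{x+\bar x}{x^2}\Big).$$
The last factor is a unit of $S[[z]]$, so we recover $MU_T^*(\mathbb P^1)=S[[z]]/(z(z+x))$.

## 7. Proof of Theorem B

By Lusztig's canonical basis of the adjoint representation [L, Ge], in simply laced type the negative root vectors can be rescaled by signs so that
$$[e_i,e_{-\beta}]=e_{-\alpha}\quad\text{whenever }\alpha\text{ and }\beta=\alpha+\alpha_i\text{ are positive roots.}$$
We make this rescaling. It changes the $z_\alpha$ and $r_\alpha$ only by signs, so Theorem A is unaffected. By (8), the linear part of $\bar r_\alpha$ is then
$$\lambda_\alpha=\sum_{i:\ \alpha+\alpha_i\text{ is a root}}z_{\alpha+\alpha_i}.$$
Springer [Sp] studied the elementary divisors of $\operatorname{ad}e$. We need explicit pivots, which we read off from the root system.

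Row $k$ of the table below lists the roots of height $k$. It then lists the forms $\lambda_\alpha$ for the roots $\alpha$ of the *previous* row, in their order. A string such as 134 means the sum of the variables attached to the first, third and fourth roots of row $k$. The selected variables are in bold, and the selected relations are in brackets.

| $k$ | roots of height $k$ | forms $\lambda_\alpha$, $\operatorname{ht}\alpha=k-1$ |
|---|---|---|
| 1 | $\alpha_1,\dots,\alpha_8$ (all selected) | |
| 2 | 10100000, 01010000, 00110000, 00011000, 00001100, 00000110, 00000011 | 1, 2, 13, 234, 45, 56, 67, [7] |
| 3 | 10110000, **01110000**, 01011000, 00111000, 00011100, 00001110, 00000111 | 1, 23, 124, [345], 56, 67, 7 |
| 4 | **11110000**, 10111000, 01111000, 01011100, 00111100, 00011110, 00001111 | 12, 13, 34, [235], 456, 67, 7 |
| 5 | 11111000, 10111100, **01121000**, 01111100, 01011110, 00111110, 00011111 | 1, 12, 134, 45, 246, [567], 7 |
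| 6 | **11121000**, 11111100, 10111110, 01121100, 01111110, 01011111, 00111111 | 12, 23, 14, 245, 56, [357], 67 |
| 7 | 11221000, 11121100, 11111110, 10111111, 01122100, 01121110, 01111111 | 12, 23, 34, 256, 367, 7, 47 |
| 8 | 11221100, 11122100, 11121110, 11111111, 01122110, 01121111 | 1, 123, 34, 4, 25, 356, [46] |
| 9 | **11222100**, 11221110, 11122110, 11121111, 01122210, 01122111 | 12, 13, [234], 4, 356, 46 |
| 10 | **11232100**, 11222110, 11221111, 11122210, 11122111, 01122211 | 12, 23, [245], 35, 46, 56 |
| 11 | 12232100, 11232110, 11222210, 11222111, 11122211, 01122221 | 12, 234, 4, 35, 45, 56 |
| 12 | 12232110, 11232210, 11232111, 11222211, 11122221 | 1, [123], 24, 34, 45, 5 |
| 13 | 12232210, 12232111, 11233210, 11232211, 11222221 | 12, 134, 24, 45, 5 |
| 14 | 12233210, 12232211, 11233211, 11232221 | 12, 2, 13, [234], 4 |
| 15 | **12243210**, 12233211, 12232221, 11233221 | 12, 23, 24, [34] |
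| 16 | 12343210, 12243211, 12233221, 11233321 | 12, 23, 3, 34 |
| 17 | 22343210, 12343211, 12243221, 12233321 | 12, 23, 34, 4 |
| 18 | 22343211, 12343221, 12243321 | 1, 12, 23, [3] |
| 19 | 22343221, 12343321, 12244321 | 1, 12, 23 |
| 20 | 22343321, 12344321 | 1, 12, [2] |
| 21 | 22344321, 12354321 | 1, 12 |
| 22 | 22354321, 13354321 | 1, 12 |
| 23 | 23354321, 22454321 | 12, 1 |
| 24 | 23454321 | 1, [1] |
| 25–29 | one in each height: 23464321, 23465321, 23465421, 23465431, 23465432 | 1 |
| 30 | none | [zero] |

**Elimination.** In each row, the number of unbracketed forms equals the number of unselected variables. After setting the selected variable to zero, the unbracketed forms can be ordered so that each introduces exactly one new variable. For example, in row 7 the order is 7, 47, 34, 23, 12, 367, 256. So in every row their matrix has determinant $\pm1$.

The coefficient of the linear monomial $z_\beta$ in $r_\alpha$ lies in $R^{\operatorname{ht}\alpha+1-\operatorname{ht}\beta}$. It therefore vanishes if $\operatorname{ht}\beta\le\operatorname{ht}\alpha$. Consider the Jacobian matrix at $t=z=0$ of the 105 unselected relations with respect to the 105 unselected variables. It is block triangular, with the unimodular diagonal blocks just described, so it is invertible over $R$.

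The formal implicit function theorem now solves these equations uniquely and homogeneously over $R$. It identifies the quotient of $S[[z]]$ by them with the power series ring over $S$ in the 15 selected variables. The presentation follows from Theorem A. For $E=H\mathbb Z$ the elimination is a finite back-substitution in order of height.

**Linear terms.** In each row with a selected variable $\gamma_k$, set the unbracketed forms to zero. The variables of that row become the following multiples of $\gamma_k$.

| $k$ | multiples of $\gamma_k$ | bracketed form |
|---|---|---|
| 3 | $(0,1,-1,-1,0,0,0)$ | $-2\gamma_3$ |
| 4 | $(1,-1,-1,1,-1,0,0)$ | $-3\gamma_4$ |
| 5 | $(0,0,1,-1,1,1,0)$ | $2\gamma_5$ |
| 6 | $(1,-1,1,-1,2,-2,2)$ | $5\gamma_6$ |
| 9 | $(1,-1,-1,0,1,0)$ | $-2\gamma_9$ |
| 10 | $(1,-1,1,-1,-1,1)$ | $-3\gamma_{10}$ |
| 15 | $(1,-1,1,1)$ | $2\gamma_{15}$ |

In the other rows with $k\ge2$, all the variables vanish to first order. This gives the stated linear terms.

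**Minimality.** Any homogeneous presentation specializes, on setting $t$ and $R^{<0}$ to zero, to a presentation of $H^*(E_8/T;\mathbb Z)$. By the computation above, the indecomposables of this ring are $\mathbb Z^8$ in degree $1$ and nonzero cyclic groups in seven other degrees. So at least 15 generators are needed. Since $H^*(E_8/T;\mathbb Q)$ is finite-dimensional, Krull's height theorem shows that there are at least as many relations as generators. ∎
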